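\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ly}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Rational approximation of the spectrum for quasiperiodic Schr\"odinger operators with H\"older potentials of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, at energies with positive Lyapunov exponent, the spectra of the continued fraction approximants of a one-frequency Schr\"odinger operator converge almost everywhere to its spectrum, for every irrational frequency and every H\"older exponent $\gamma>0$. This was known for $\gamma>1/2$, in general only along a subsequence. For Diophantine frequencies a logarithmic modulus of continuity suffices. We also prove that positivity of the exponent cannot be dropped for any $\gamma<1$: for almost every frequency, no approximating sequence works for all $\gamma$-H\"older potentials.
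\end{abstract}

\section{Introduction}

Let $f$ be a continuous real function on $\T=\R/\Z$, and let $H_{\omega,\theta}$ act on $\ell^2(\Z)$ by
\begin{equation}
(H_{\omega,\theta}\psi)(n)=\psi(n+1)+\psi(n-1)+f(\theta+n\omega)\psi(n).
\end{equation}
Put $S(\omega)=\bigcup_\theta\sigma(H_{\omega,\theta})$. For irrational $\omega$ all the spectra in this union coincide, while $S(p/q)$ is a union of at most $q$ intervals. We ask how regular $f$ must be for $S(\omega)$ to be recovered, up to a null set, from the sets $S(p/q)$. We write $|\cdot|$ for Lebesgue measure, and $B_n\to B$ if $\chi_{B_n}\to\chi_B$ almost everywhere.

The question comes from the Aubry--Andr\'e conjecture on the measure of the almost Mathieu spectrum, settled in \cite{AMS,L93,L94,JK,AK}. Continuity of $S$ in the Hausdorff metric holds for all continuous $f$ \cite{AS}, but does not control the measure. Avron, van Mouche and Simon \cite{AMS} proved $\frac12$-H\"older continuity for $f\in C^1$. Last \cite{L93} combined it with the bound on the number of intervals to treat frequencies of unbounded type. For analytic $f$, all irrational frequencies were covered by Jitomirskaya and Krasovsky \cite{JK} when the Lyapunov exponent is positive, and by Jitomirskaya and Marx \cite{JMarx} in general. Jitomirskaya, Li and Shao \cite{JLS} have recently proved continuity in measure of the intersection spectrum, also for analytic $f$.

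For rough $f$ the main result is due to Jitomirskaya and Mavi \cite{JM}. For each irrational $\omega$ they found rationals along which the spectra converge, on the set where the exponent is positive, for all $f\in C^\gamma$ with $\gamma>1/2$. They asked whether $1/2$ is sharp for almost every $\omega$, and what regularity is needed without positivity. Han \cite{Han} extended their approach to shifts and skew-shifts on higher dimensional tori. Zhao \cite{Zhao} removed positivity for $f\in C^k$ with $k$ large. For continuous $f$, convergence of logarithmic capacities at zero exponent was proved in \cite{HJ}. To our knowledge the exponent $1/2$ has not been lowered. Here we answer both questions of \cite{JM} about $S(\omega)$ on the H\"older scale.

The transfer matrices and the Lyapunov exponent are
\[
A^E(\theta)=\begin{pmatrix}E-f(\theta)&-1\\1&0\end{pmatrix},\qquad
A^E_k(\theta)=A^E(\theta+(k-1)\omega)\cdots A^E(\theta),
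\]
\begin{equation}\label{LE}
\ly(\omega,E)=\inf_k\frac1k\int_\T\ln\|A_k^E(\theta)\|\,d\theta .
\end{equation}
Let $L_+(\omega)=\{E:\ly(\omega,E)>0\}$. Our first result is the following.

\begin{theorem}\label{main}
Let $\omega$ be irrational, with continued fraction approximants $p_n/q_n$. For every $\gamma>0$ and every $f\in C^\gamma(\T)$,
\begin{equation}\label{conv}
S(p_n/q_n)\cap L_+(\omega)\to S(\omega)\cap L_+(\omega).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The convergence is along the full sequence, also for Liouville $\omega$.
\item Convergence in measure holds along arbitrary real sequences $\omega_n\to\omega$. For Diophantine $\omega$, (\ref{conv}) needs only the modulus of continuity $|\ln t|^{-s}$ with $s>1$. See Theorem \ref{main2}.
\item We do not decide whether (\ref{conv}) holds for all continuous $f$.
\end{enumerate}
\end{remark}

\begin{corollary}
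If $\omega$ is irrational, $f$ is H\"older continuous and $\ly(\omega,E)>0$ for a.e.\ $E$, then $|S(p_n/q_n)|\to|S(\omega)|$.
\end{corollary}

One would like to remove $L_+(\omega)$ from (\ref{conv}). Below Lipschitz regularity this is impossible, however the approximants are chosen. Recall that almost every $\omega$ is of Roth type (see Section \ref{cf}).

\begin{theorem}\label{counter}
For $0<\gamma<1$ there is $c_\gamma>0$ with the following property. Let $\omega$ be of Roth type, and let $\omega_n\to\omega$ be any sequence with $\omega_n\ne\omega$. Then there is $f\in C^\gamma(\T)$, of arbitrarily small norm, such that
\[
\liminf_{n\to\infty}|S(\omega_n)|\le|S(\omega)|-c_\gamma .
\]
\end{theorem}

\begin{remark}
For a.e.\ $\omega$ there is a subsequence of approximants along which $S(p_n/q_n)\to S(\omega)$ for all Lipschitz $f$ \cite{L93,JM}. So for a.e.\ $\omega$ the critical H\"older exponent is $0$ with the restriction to $L_+(\omega)$, and exactly $1$ without it.
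\end{remark}

The condition $\gamma>1/2$ in \cite{JM} arises when a Hausdorff distance of order $q^{-2\gamma}$ is multiplied by the number $q$ of intervals. We replace $q$ by the number of gaps visible at resolution $\epsilon$. At Diophantine scales and positive exponent, this number is at most an arbitrarily small power of $1/\epsilon$. To see this we cut solutions at places where they are small, an idea from \cite{JK,JM}, and let the resulting blocks vary over an arc of phases. At Liouville scales the blocks are too long, and we use instead a spectral flow argument in the spirit of Thouless' charge pump \cite{Th}.

For Theorem \ref{counter} we open small gaps and split them repeatedly into sidebands by slow modulations. The last modulation is much slower at $\omega_n$ than at $\omega$. At $\omega_n$ it traps the waves between two passages through a gap, whereas at $\omega$ it costs almost no spectrum.

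Section \ref{cf} states the detailed form of Theorem \ref{main}. Section \ref{bar} finds the places where we cut, Section \ref{near} estimates the set of energies close to the spectrum, and Section \ref{strong} completes the proof. Sections \ref{avg} and \ref{loss} prove Theorem \ref{counter}.

\section{Continued fraction approximants}\label{cf}

Let $\|x\|=\dist(x,\Z)$. We use the standard facts
\begin{equation}\label{cff}
\Big|\omega-\frac{p_n}{q_n}\Big|\le\frac1{q_nq_{n+1}},\qquad q_{n+2}\ge2q_n,\qquad \|m\omega\|\ge\frac1{2q_n}\quad(0<|m|<q_n).
\end{equation}
We call $\omega$ \emph{$\kappa$-Diophantine} if $\|m\omega\|\ge c|m|^{-1-\kappa}$ for $m\neq0$; then $q_{n+1}\le Cq_n^{1+\kappa}$. It is \emph{Diophantine} if this holds for some $\kappa>0$, and of \emph{Roth type} if it holds for all $\kappa>0$. Fractions are always reduced.

\begin{lemma}\label{visit}
If $|\alpha-a/b|\le2b^{-2}$, then any $b$ consecutive points of an orbit $\theta+j\alpha$ visit an arc $I$ at least $b|I|-5$ times.
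\end{lemma}
\begin{proof}
These points are within $2/b$ of $b$ equally spaced points.
\end{proof}

Let $\mu$ be the modulus of continuity of $f$. Every H\"older function satisfies
\begin{equation}\label{logmod}
\mu(t)\le C|\ln t|^{-s}\quad(0<t\le1/2)\qquad\text{for some }s>1 .
\end{equation}
The next statement contains Theorem \ref{main}.

\begin{theorem}\label{main2}
Let $\omega$ be irrational.
\begin{enumerate}
\item If $f\in C^\gamma(\T)$, $0<\gamma\le1$, then (\ref{conv}) holds.
\item For the same $f$, $\ |(S(\omega')\,\triangle\,S(\omega))\cap L_+(\omega)|\to0$ as $\omega'\to\omega$ in $\R$.
\item If $\omega$ is Diophantine and $f$ satisfies (\ref{logmod}), then (\ref{conv}) holds.
\end{enumerate}
\end{theorem}

We also use the following fact: for every $\alpha$ and $E\in S(\alpha)$, the equation $H_{\alpha,\theta}\psi=E\psi$ has a nonzero bounded solution for some $\theta$. This is Floquet theory for rational $\alpha$, and Johnson's theorem \cite{Jo} otherwise.

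\section{Barriers at positive Lyapunov exponent}\label{bar}

For a real word $v=(v_0,\dots,v_{k-1})$, let $H[v]$ be the $k\times k$ Schr\"odinger matrix with potential $v$ and Dirichlet boundary conditions. Put $v_k(\alpha,\theta)=(f(\theta+j\alpha))_{0\le j<k}$. If $G=(H[v]-E)^{-1}$ exists and $\psi$ solves the eigenvalue equation at the sites $0,\dots,k-1$, then
\begin{equation}\label{poisson}
\psi(y)=-G(y,0)\psi(-1)-G(y,k-1)\psi(k),\qquad0\le y<k.
\end{equation}
We call $v$ an \emph{$\epsilon$-barrier at $E$} if $|G(0,k-1)|\le\epsilon$ and there is $0\le x\le k-2$ with
\[
|G(y,0)|,\ |G(y,k-1)|\le\epsilon\qquad\text{for }y=x,x+1 .
\]
By (\ref{poisson}), a solution bounded by $1$ is then at most $2\epsilon$ at the sites $x$ and $x+1$.

Let $\mathcal I=[-2-\|f\|_\infty,2+\|f\|_\infty]$. In Sections \ref{bar}--\ref{strong} we assume (\ref{logmod}) and fix $\chi,\zeta>0$. Constants may depend on $f,\chi,\zeta$ and on the exponent $\tau$ below, but not on the frequencies $\alpha,\beta$.

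\begin{lemma}\label{barrier}
For every $\beta\in\R$ there is a measurable set $\K(\beta)\subset\mathcal I$ with
\[
|\{E\in\mathcal I:\ly(\beta,E)\ge\chi\}\setminus\K(\beta)|<\zeta
\]
and the following property. Let $0<\tau<1$, $\epsilon<\epsilon_0(\tau)$, $E_0\in\K(\beta)$ and $|\alpha-\beta|\le\epsilon^{2\tau}$. Then there are $k\le C|\ln\epsilon|$ and a closed arc $I$ of length $\epsilon^\tau$ such that $v_k(\alpha,\theta)$ is an $\epsilon$-barrier at $E$ whenever $\theta\in I$ and $|E-E_0|\le\epsilon^\tau$.
\end{lemma}

\begin{proof}
Let $m$ be a large power of $2$ and $d=m^{-(1+s)/2}$. We have $\|A^E_m\|\le C^m$. So if $\ly(\beta,E)\ge\chi$, then by (\ref{LE}) the phases with $\|A_m^E(\theta)\|\ge e^{\chi m/2}$ have measure at least some $c>0$.

Up to signs, the entries of $A^E_m(\theta)$ are the determinants $\det(H[w]-E)$ of four subwords $w$ of $v_m(\beta,\theta)$, of lengths between $m-2$ and $m$. Call $\theta$ bad for $E$ if $E$ is within $d$ of an eigenvalue of one of these four matrices. By Fubini's theorem, the set $X_m$ of energies whose bad phases have measure at least $c$ satisfies
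\[
|X_m|\le8md/c=Cm^{(1-s)/2}.
\]
Choose $m_0$ so that the sum of these bounds over dyadic $m\ge m_0$ is less than $\zeta$. Define $\K(\beta)$ by removing the corresponding sets $X_m$ from $\{E\in\mathcal I:\ly(\beta,E)\ge\chi\}$.

Given $\epsilon$, take the least dyadic $m$ with $e^{-\chi m/7}\le\epsilon$. For $E_0\in\K(\beta)$ there is a word $w=v_k(\beta,\theta_0)$, $m-2\le k\le m$, with
\[
|\det(H[w]-E_0)|\ge\tfrac12e^{\chi m/2},\qquad\dist(E_0,\sigma(H[w]))>d .
\]
Let $I$ be centered at $\theta_0$, and let $v=v_k(\alpha,\theta)$ and $E$ be as in the statement. Then
\[
\|(H[v]-E)-(H[w]-E_0)\|\le\epsilon^\tau+\mu(2\epsilon^\tau)=O(m^{-s})=o(d).
\]
So each eigenvalue of $H[w]-E_0$ changes by a factor $1+o(1)$. Hence $P=|\det(H[v]-E)|\ge e^{\chi m/3}$ and $\|G\|\le2/d$. In particular $|G(0,k-1)|=1/P\le\epsilon$.

Let $\phi,\tilde\phi$ be the solutions with $\phi(-1)=\tilde\phi(k)=0$ and $\phi(0)=\tilde\phi(k-1)=1$. Then $|\phi(k)|=P$, and $|G(y,y')|=|\phi(y)\tilde\phi(y')|/P$ for $y\le y'$. Let $x$ be the first site with $|\phi(x)|\ge P^{1/2}$. The recursion gives $|\phi(x)|,|\phi(x+1)|\le CP^{1/2}$, and so $x\le k-2$. For $y=x,x+1$,
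\[
|G(y,k-1)|=\frac{|\phi(y)|}P\le CP^{-1/2},\qquad
|G(y,0)|=\frac{|G(x,y)|}{|\phi(x)|}\le\frac2d\,P^{-1/2}.
\]
Both bounds are less than $e^{-\chi m/7}$ for large $m$.
\end{proof}

\begin{lemma}\label{cut}
Let $E$ be an eigenvalue of $H[v_\ell(\alpha,\theta)]$, and let $k<\ell$. Suppose that the first $k$ letters and the last $k$ letters both form words with $|G(0,k-1)|\le\epsilon$ at $E$. Then $\dist(E,S(\alpha))\le2\epsilon$.
\end{lemma}
\begin{proof}
By (\ref{poisson}), a normalized eigenvector $\psi$ satisfies $|\psi(0)|,|\psi(\ell-1)|\le\epsilon$. Extended by zero, it satisfies $\|(H_{\alpha,\theta}-E)\psi\|\le2\epsilon$.
\end{proof}

\section{Energies close to the spectrum}\label{near}

We estimate the measure of the sets
\[
D_\epsilon(\alpha)=\{E:\ 2\epsilon<\dist(E,S(\alpha))\le4\epsilon\}.
\]

\subsection{Hausdorff continuity}

The following bound is the argument of \cite{AMS}, in the form used in \cite{JM}.

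\begin{lemma}\label{ams}
If $E\in S(\alpha)$ and $t=|\alpha-\alpha'|^{1/2}\le1$, then $\dist(E,S(\alpha'))\le Ct+\mu(2t)$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil1/t\rceil$ and $g_j(n)=\max(0,1-|n-j|/\ell)$. For $\phi\in\ell^2(\Z)$, the sum $\sum_j\|g_j\phi\|^2$ is comparable to $\ell\|\phi\|^2$, while $\sum_j\|[H_{\alpha,\theta},g_j]\phi\|^2\le C\ell^{-1}\|\phi\|^2$. Taking for $\phi$ an approximate eigenvector, we find $j$ with $g_j\phi\ne0$ and $\|(H_{\alpha,\theta}-E)g_j\phi\|\le Ct\|g_j\phi\|$. If $\theta'+j\alpha'=\theta+j\alpha$, the potentials of $H_{\alpha,\theta}$ and $H_{\alpha',\theta'}$ differ by at most $\mu(2t)$ on the support of $g_j$.
\end{proof}

\subsection{Diophantine scales}

\begin{prop}\label{dio}
Let $0<\tau<1/8$, let $\epsilon$ be small, and suppose that
\[
|\alpha-\beta|\le\epsilon,\qquad|\beta-a/b|\le b^{-2},\qquad\epsilon^{-2\tau}\le b\le\epsilon^{-1/4}.
\]
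Then $|\K(\beta)\cap D_\epsilon(\alpha)|\le Cb^2\epsilon^{1-\tau}$.
\end{prop}

\begin{proof}
Fix $E_0\in\K(\beta)$ and take $k$ and $I$ from Lemma \ref{barrier}. Then $k\le b$, and by Lemma \ref{visit} any $b$ consecutive points of an $\alpha$-orbit meet $I$. Put
\[
Y=\bigcup_{k<\ell\le3b}\ \bigcup_{\theta\in I\cap(I-\ell\alpha)}\sigma\big(H[v_{\ell+k}(\alpha,\theta)]\big).
\]
Each set $I\cap(I-\ell\alpha)$ is connected, and ordered eigenvalues are continuous in $\theta$. So $Y$ is a union of at most $12b^2$ closed intervals.

Let $|E-E_0|\le\epsilon^\tau$. If $E\in Y$, then $\dist(E,S(\alpha))\le2\epsilon$ by Lemma \ref{cut}.

Conversely, let $E\in S(\alpha)$. After a shift, there are a phase $\theta$ and a solution $\psi$ with $|\psi|\le1$ and $|\psi(0)|\ge1/2$. Choose $-k-b<j_1\le-k$ and $1\le j_2\le b$ with $\theta+j_1\alpha,\ \theta+j_2\alpha\in I$. The barrier starting at $j_i$ contains two adjacent sites $x_i,x_i+1$ at which $|\psi|\le2\epsilon$. The restriction of $\psi$ to $[x_1+1,x_2]$ has norm at least $1/2$. It solves the eigenvalue equation of the block $[j_1,j_2+k)$ with an error of norm at most $4\epsilon$. This block occurs in the definition of $Y$, so $\dist(E,Y)\le8\epsilon$.

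Thus every $E\in D_\epsilon(\alpha)$ with $|E-E_0|\le\epsilon^\tau/2$ satisfies $0<\dist(E,Y)\le12\epsilon$. These energies have measure at most $Cb^2\epsilon$. Finally, $\K(\beta)$ is covered by $C\epsilon^{-\tau}$ such neighborhoods of points $E_0\in\K(\beta)$.
\end{proof}

\subsection{Liouville scales}

In this subsection $f\in C^\gamma(\T)$, $0<\gamma\le1$.

\begin{prop}\label{liou}
For every $a/b$ with $b\ge b_0$ there is a set $W_{a/b}$, of measure at most $8/b$, with the following property. If
\[
|\beta-a/b|\le b^{-2},\qquad|\alpha-a/b|\le1/T,\qquad T\ge b^{10/\gamma},
\]
then every $E\in(\K(\beta)\cap S(a/b))\setminus W_{a/b}$ satisfies $\dist(E,S(\alpha))\le e^{-T^{1/5}}$.
\end{prop}

\begin{proof}
Let $F(\theta)$ be the restriction of $H_{a/b,\theta}$ to one period, with periodic boundary conditions. Its $j$-th eigenvalue $z_j(\theta)$ lies in the $j$-th band. Let $z_j$ attain its minimum at $\theta_j^-$ and its maximum at $\theta^+_j$. Put $d=b^{-3}$. Define $W_{a/b}$ as the closed $d$-neighborhood of all eigenvalues of the matrices $F(\theta_j^\pm)$ and $H[v_{b-1}(a/b,\theta_j^\pm)]$, $1\le j\le b$. There are at most $4b^2$ such eigenvalues. Fix $E$ as in the statement. We may assume $\alpha\ne a/b$.

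\emph{Step 1: bands near $E$ are thin.} We claim that for all $\theta$,
\begin{equation}\label{thin}
E'\in\sigma(H_{a/b,\theta}),\quad|E'-E|\le d\quad\Longrightarrow\quad\dist(E',\sigma(F(\theta)))\le d/4 .
\end{equation}
Apply Lemma \ref{barrier} at the frequency $a/b$, with $E_0=E$, $\epsilon=b^{-4}$ and $\tau=1/8$. The resulting arc meets every orbit. So a Floquet solution with $\max|\psi|=1$ is at most $2b^{-4}$ at two adjacent sites $x,x+1$. Its restriction to $[x+1,x+b]$ has norm at least $1$, and solves the periodic problem with an error of norm at most $6b^{-4}$. This proves (\ref{thin}).

By (\ref{thin}), $E$ is within $d/4$ of some $z_j(\theta)$. Write $\theta^\pm=\theta_j^\pm$. Since $E\notin W_{a/b}$, we get $z_j(\theta^-)<E<z_j(\theta^+)$. By (\ref{thin}) again, $\dist(E,\sigma(H_{a/b,\theta^\pm}))\ge d/2$. So at least $j$ bands lie below $E$ at $\theta^-$, and at most $j-1$ at $\theta^+$.

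\emph{Step 2: two words with different eigenvalue counts.} Let $N=\lfloor T^{1/2}\rfloor$, $k=Nb-1$ and $w^\pm=v_k(a/b,\theta^\pm)$. Let $\Delta=\operatorname{tr}A^E_b(\theta^\pm)$, computed at the frequency $a/b$, and let $U_N$ be the Chebyshev polynomials of the second kind. The identity $(A_b^E)^N=U_{N-1}(\Delta/2)A^E_b-U_{N-2}(\Delta/2)\Id$, valid at all energies, gives
\[
\det(E-H[w^\pm])=U_{N-1}(\Delta/2)\,\det\big(E-H[v_{b-1}(a/b,\theta^\pm)]\big).
\]
So the spectrum of $H[w^\pm]$ consists of $N-1$ points in each band and of $b-1$ points used in the definition of $W_{a/b}$. It is at distance at least $d/2$ from $E$. The numbers $n^\pm$ of eigenvalues below $E$ satisfy $n^--n^+\ge N-b>1$.

Any word within $d/4$ of $w^\pm$ in the supremum norm has the same count $n^\pm$, and has $\|G\|\le4/d$. By the Combes--Thomas estimate \cite{CT} and $dk\ge\frac12T^{3/10}$, it satisfies
\begin{equation}\label{ct}
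|G(0,k-1)|\le Cd^{-1}e^{-cdk}\le\tfrac12e^{-T^{1/5}}.
\end{equation}

\emph{Step 3: spectral flow.} Since $0<\|b\alpha\|\le b/T$, there is $\ell\ge Nb$ with $\|\theta^-+\ell\alpha-\theta^+\|\le b/T$. Let $\xi=Nb(\alpha-a/b)$, so that $\xi\equiv Nb\alpha$ modulo $1$. Consider the words
\[
u_t=v_{\ell+k}(\alpha,\theta^-+t\xi),\qquad0\le t\le1 .
\]
The first $k$ letters of $u_t$ differ from $w^-$, and the last $k$ letters differ from $w^+$, by at most $C(3Nb/T)^\gamma\le Cb^{-4}\le d/4$.

On the orbit of $\theta^-$, the word $u_0$ occupies the sites $[0,\ell+k)$ and $u_1$ occupies $[Nb,Nb+\ell+k)$. Let $n_0$ be the number of eigenvalues below $E$ for the common part $[Nb,\ell+k)$. Delete the site $k$ from $u_0$ and the site $\ell+k$ from $u_1$. By interlacing, $H[u_0]$ has at least $n^-+n_0$ eigenvalues below $E$, and $H[u_1]$ has at most $n_0+n^++1$. These counts differ, so $E$ is an eigenvalue of some $H[u_t]$. Now apply Lemma \ref{cut} and (\ref{ct}).
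\end{proof}

\begin{theorem}\label{shell}
Let $\epsilon$ be small and $|\alpha-\beta|\le\epsilon$. Let $a/b$ be the last continued fraction approximant of $\beta$ with $b\le\epsilon^{-1/4}$, and assume $b\ge b_0$. Then
\[
|(\K(\beta)\cap D_\epsilon(\alpha))\setminus W_{a/b}|\le C\epsilon^{\gamma/12}.
\]
\end{theorem}
\begin{proof}
Put $T=\epsilon^{-1/4}$. Then $|\beta-a/b|\le1/(bT)\le b^{-2}$ and $|\alpha-a/b|\le1/T$. If $b\ge T^{\gamma/10}$, use Proposition \ref{dio} with $\tau=\gamma/80$.

Otherwise Proposition \ref{liou} applies. Since $e^{-T^{1/5}}<\epsilon$, the set in question is disjoint from $S(a/b)$. By Lemma \ref{ams} it lies within $CT^{-\gamma/2}$ of $S(a/b)$, which has at most $b$ components. So its measure is at most $CbT^{-\gamma/2}\le C\epsilon^{\gamma/10}$.
\end{proof}

\section{Convergence of the spectra. Proof of Theorem \ref{main2}}\label{strong}

By Lemma \ref{ams}, $S(\omega')$ lies in any given neighborhood of the compact set $S(\omega)$ once $\omega'$ is close to $\omega$. Hence $\limsup S(p_n/q_n)\subset S(\omega)$, and $|S(\omega')\setminus S(\omega)|\to0$ as $\omega'\to\omega$. It remains to treat the energies of $S(\omega)$ that the approximants miss. As $\chi$ and $\zeta$ are arbitrary, in parts 1 and 3 it is enough to consider $E\in\K(\omega)$.

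Let $\alpha=p_n/q_n$, $\beta=\omega$ and $t_n=C/q_n+\mu(2/q_n)$. By Lemma \ref{ams}, every $E\in S(\omega)\setminus S(\alpha)$ satisfies $0<\dist(E,S(\alpha))\le t_n$. The energies at distance at most $2q_n^{-2}$ have measure at most $4/q_n$. The others lie in the sets $D_\epsilon(\alpha)$ with
\begin{equation}\label{range}
\epsilon=2^iq_n^{-2}\le t_n,\qquad i\ge0,
\end{equation}
and $|\alpha-\beta|\le\epsilon$ for all these $\epsilon$.

\emph{Part 1.} Here $t_n\le Cq_n^{-\gamma}$. Let $W^m=\bigcup_{j\ge m}W_{p_j/q_j}$, so that $|W^m|\le C/q_m$. Fix a large $m$. For large $n$, all $\epsilon$ in (\ref{range}) satisfy $\epsilon^{-1/4}\ge q_m$. Summing Theorem \ref{shell} over them gives
\[
|(\K(\omega)\cap S(\omega))\setminus(S(p_n/q_n)\cup W^m)|\le4/q_n+Cq_n^{-\gamma^2/12}.
\]
This is summable in $n$. By the Borel--Cantelli lemma, a.e.\ $E\in(\K(\omega)\cap S(\omega))\setminus W^m$ belongs to $S(p_n/q_n)$ for all large $n$. Now let $m\to\infty$.

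\emph{Part 3.} Let $\omega$ be $\kappa$-Diophantine. Choose $\tau>0$ so small that $2\tau(1+\kappa)<1/4$ and that $\rho=1-\tau(5+4\kappa)$ satisfies $s\rho>1$. For each small $\epsilon$ there is an approximant of $\omega$ whose denominator satisfies $\epsilon^{-2\tau}\le b\le C\epsilon^{-2\tau(1+\kappa)}$. Proposition \ref{dio} then gives $|\K(\omega)\cap D_\epsilon(\alpha)|\le C\epsilon^\rho$ for $\epsilon$ in (\ref{range}). Since $t_n\le C(\ln q_n)^{-s}\le Cn^{-s}$,
\[
|(\K(\omega)\cap S(\omega))\setminus S(p_n/q_n)|\le4/q_n+Cn^{-s\rho},
\]
which is again summable.

\emph{Part 2.} Now take $\alpha=\beta=\omega'$ and $t=C|\omega-\omega'|^{\gamma/2}$. The set $S(\omega)\setminus S(\omega')$ is covered by the sets $D_\epsilon(\omega')$ with dyadic $\epsilon\le t$. The fractions that Theorem \ref{shell} attaches to these $\epsilon$ are approximants of $\omega'$ lying within $|\omega-\omega'|+t^{1/4}$ of $\omega$. As $\omega$ is irrational, their least denominator $b_*$ tends to infinity when $\omega'\to\omega$. Therefore
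\[
|(\K(\omega')\cap S(\omega))\setminus S(\omega')|\le Ct^{\gamma/12}+C/b_*\to0 .
\]
By the Thouless formula, $\ly(\omega',E)=\int\ln|E-x|\,dN_{\omega'}(x)$, where $N_{\omega'}$ is the phase-averaged density of states. The moments of $N_{\omega'}$ are continuous in $\omega'$, so $\ly(\omega',\cdot)\to\ly(\omega,\cdot)$ in $L^1(\mathcal I)$. Hence $\K(\omega')$ contains $\{E\in\mathcal I:\ly(\omega,E)\ge2\chi\}$ up to measure $\zeta+o(1)$. Let $\zeta$ and $\chi$ tend to $0$. \qed

\section{Averaging for matrix cocycles}\label{avg}

This section contains two perturbative lemmas needed for Theorem \ref{counter}. The first is a variant of the elimination of nonresonant terms of Hou and You \cite{HY}. The second is the classical KAM scheme of \cite{DS,El}. We include the proofs because the precise smallness conditions matter.

We use an angle $x\in\R/2\pi\Z$ and finitely many \emph{slow variables} $\mathbf z=(z,\xi_l,\xi_l^*)$. Consider the Banach algebra of series
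\[
F=\sum F_{m,\mathbf j}\,e^{imx}\mathbf z^{\mathbf j},\qquad\|F\|_{h,s}=\sum|F_{m,\mathbf j}|\,e^{h|m|}s^{|\mathbf j|}.
\]
Let $[F]_m$ be the coefficient of $e^{imx}$. The involution $F\mapsto F^*$ conjugates the coefficients, sends $e^{ix}$ to $e^{-ix}$, fixes $z$, and exchanges $\xi_l$ and $\xi_l^*$. We call $F$ real if $F^*=F$. Given real frequencies $\nu,\nu_l$, the substitution
\[
x\to x+\nu,\qquad\xi_l\to e^{i\nu_l}\xi_l,\qquad\xi_l^*\to e^{-i\nu_l}\xi_l^*
\]
defines an isometry $F\mapsto F^+$.

Let $\mathcal M$ be the algebra of matrices $\left(\begin{smallmatrix}a&b\\b^*&a^*\end{smallmatrix}\right)$ with norm $\|a\|+\|b\|$. Conjugating $\mathcal C$ by $U$ means passing to $(U^+)^{-1}\mathcal CU$. With $\sigma_3=\operatorname{diag}(1,-1)$ and real $\Lambda$, put
\[
R_\Lambda=e^{i\Lambda\sigma_3},\qquad\langle\Lambda,g\rangle=R_\Lambda\exp\begin{pmatrix}0&g\\g^*&0\end{pmatrix}.
\]
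An element of $\mathcal M$ close to $\Id$ with determinant $1$ has this form, with
\begin{equation}\label{coord}
\Lambda=\tfrac1{2i}\ln(a/a^*),\qquad g=b\,\big(1+O(\|a-1\|+\|b\|)\big).
\end{equation}
Conjugation by $R_\Phi$ acts by
\begin{equation}\label{rot}
\langle\Lambda,g\rangle\mapsto\langle\Lambda-\Phi^++\Phi,\ ge^{-2i\Phi}\rangle .
\end{equation}

\begin{lemma}\label{average}
There are absolute constants $c_0,C>0$ with the following property. Let $\lambda\in\R$, $0<d\le1$, $0<h'<h$, $K,D\ge1$ and $m_*\in\Z\cup\{\infty\}$. Assume that $D\max_l|\nu_l|\le d/2$, where $D=\infty$ is allowed if $z$ is the only slow variable. Assume that for $|m|\le K$,
\[
|e^{im\nu}-1|\ge d\quad(m\ne0),\qquad|e^{i(m\nu-2\lambda)}-1|\ge d\quad(m\ne m_*).
\]
Let $\Lambda_0,\Lambda_1$ be real, with $\Lambda_0$ independent of $x$, and suppose that in the norm $\|\cdot\|_{h,s}$,
\[
\|\Lambda_0\|\le c_0d,\qquad\|\Lambda_1\|+\|g\|\le\varepsilon\le c_0d .
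\]
Then there are $U\in\mathcal M$, with $\det U=1$ and $\|U-\Id\|\le C\varepsilon/d$, and $x$-independent $\Lambda^\sharp$ (real) and $g^\sharp$, such that
\[
\|\Lambda^\sharp-\lambda-\Lambda_0-[\Lambda_1]_0\|\le C\varepsilon^2/d,\qquad\|g^\sharp-[g]_{m_*}\|\le C\varepsilon\|g\|/d,
\]
\[
\big\|(U^+)^{-1}\langle\lambda+\Lambda_0+\Lambda_1,g\rangle U-\langle\Lambda^\sharp,g^\sharp e^{im_*x}\rangle\big\|_{h',s/2}\le C\varepsilon\big(e^{-(h-h')K}+2^{-D}\big).
\]
For $m_*=\infty$, the terms $g^\sharp$ and $[g]_{m_*}$ are zero.
\end{lemma}

\begin{proof}
Write the cocycle as $R_\lambda(\Id+X_0+X_1)$ with $X_0=R_{\Lambda_0}-\Id$. Denoting off-diagonal parts by a superscript $o$, we have $\|X_0\|\le Cc_0d$, $\|X_1\|\le C\varepsilon$ and $\|X_1^o\|\le C\|g\|$.

Let $\Pi$ be the projection of $\mathcal M$ that keeps the mode $0$ of $a$ and the mode $m_*$ of $b$. Let $\Pi_1$ keep all other terms with $|m|\le K$ and $|\mathbf j|\le D$. We look for $Y\in\operatorname{ran}\Pi_1$ and $Z\in\ker\Pi_1$ such that $\Id+Y$ conjugates the cocycle to $R_\lambda(\Id+X_0+Z)$. With $\tilde Y=R_\lambda^{-1}Y^+R_\lambda$, the equation is
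\begin{equation}\label{fix}
W:=\tilde Y-Y+Z=X_1+X_0Y-\tilde YX_0+X_1Y-\tilde YZ .
\end{equation}
On $\operatorname{ran}\Pi_1$, the map $Y\mapsto\tilde Y-Y$ multiplies each coefficient by a number of modulus at least $d/2$. So $Y$ and $Z$ are linear functions of $W$, with $\|Y\|\le2\|W\|/d$ and $\|Z\|\le\|W\|$, and the same bounds hold for the off-diagonal parts. For small $c_0$, the right side of (\ref{fix}) is a contraction of the ball $\|W\|\le2\|X_1\|$. Let $W$ be its fixed point. The off-diagonal part of (\ref{fix}) gives $\|W^o\|\le C\|g\|+Cc_0\|W^o\|$, so $\|W^o\|\le C\|g\|$.

Since $X_0$ is diagonal and independent of $x$, the projection $\Pi$ annihilates $X_0Y$ and $\tilde YX_0$. Thus $\Pi Z=\Pi X_1+\Pi(X_1Y-\tilde YZ)$, and
\[
\Id+X_0+\Pi Z=R_{\Lambda_0}\left(\Id+i[\Lambda_1]_0\sigma_3+\Pi\begin{pmatrix}0&g\\g^*&0\end{pmatrix}+\mathcal E\right),
\]
where $\|\mathcal E\|\le C\varepsilon^2/d$ and $\|\mathcal E^o\|\le C\varepsilon\|g\|/d$. Divide this matrix, and also $\Id+Y$, by the square root of its determinant. The second quotient is $U$, and (\ref{coord}) applied to the first defines $\Lambda^\sharp$ and $g^\sharp$. The remainder $Z-\Pi Z$ contains only terms with $|m|>K$ or $|\mathbf j|>D$, which gives the last estimate.
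\end{proof}

From now on $\omega$ is of Roth type and $\nu=2\pi\omega$. Call $\rho\in\R$ \emph{nonresonant} if, for some $c>0$,
\begin{equation}\label{nonres}
|e^{i(m\nu-2\rho)}-1|\ge c(1+|m|)^{-6}\qquad\text{for all }m\in\Z .
\end{equation}

\begin{lemma}\label{kam}
Let $h$ be small and $\eta\in[1/16,4]$. Let $\mathcal C(x,z)$ be holomorphic for $|\operatorname{Im}x|<2h$, $|z|<2h$, periodic in $x$, and $SU(1,1)$-valued for real arguments. Suppose that $\|\mathcal C-R_{\Lambda(z)}\|\le h^{26}$ on this domain, where $\Lambda$ is real and holomorphic with $|\partial_z\Lambda-\eta|\le\eta/4$. Then for all $z\in[-h,h]$ outside a set of measure $O(h^2)$, an analytic $SU(1,1)$-valued map $\Id+O(h)$ conjugates $\mathcal C(\cdot,z)$ to $R_\rho$ with $\rho$ nonresonant.
\end{lemma}

\begin{proof}
Put $K_j=h^{-2^{j+2}}$, $d_j=K_j^{-3}$ and $h_j=h(1+2^{-j})/2$. At step $j$, the cocycle is $R_{\Lambda_j(z)}+O(d_j^2)$ in the norm with weight $h_j$, on a complex neighborhood of each interval kept so far, and $|\partial_z\Lambda_j-\eta|\le\eta/2$. This holds for $j=0$.

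Divide these intervals into pieces whose length is a small fixed multiple of $d_j$. Discard a piece if, at its center, $|e^{i(m\nu-2\Lambda_j)}-1|<d_j$ for some $|m|\le K_j$. There are at most $C/d_{j-1}=CK_j^{3/2}$ intervals (one if $j=0$), and $\Lambda_j$ is monotone on each. So the discarded measure is at most $CK_j^{3/2}K_jd_j=CK_j^{-1/2}$, and the sum over $j$ is $O(h^2)$.

On a disc around each remaining piece, of radius four times its length, apply Lemma \ref{average} with $d=d_j$, $K=K_j$ and $m_*=D=\infty$. The conjugacy is $\Id+O(d_j)$. The new error is at most $Ce^{-(h_j-h_{j+1})K_j}\le d_{j+1}^2$. Also $\Lambda_{j+1}-\Lambda_j=O(d_j^2)$, so the derivative changes by $O(d_j)$. This closes the induction.

For a surviving $z$, the product of the conjugacies converges for $|\operatorname{Im}x|<h/2$. The limit $\rho=\lim\Lambda_j(z)$ satisfies $|e^{i(m\nu-2\rho)}-1|\ge d_j/2$ for $|m|\le K_j$. Since $K_j=K_{j-1}^2$, this implies (\ref{nonres}).
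\end{proof}

\section{Loss of spectrum. Proof of Theorem \ref{counter}}\label{loss}

We write $x=2\pi\theta$ and indicate the potential by a subscript. For a trigonometric polynomial $f$, let $Z(f)$ be the set of $E\in[-1,1]$ for which
\[
B(x+\nu)^{-1}A_f^E(x)B(x)=R_\rho,\qquad B=\begin{pmatrix}u&\bar u\\v&\bar v\end{pmatrix},\qquad\det B=-i,\qquad\sup_{x\in\R}\|B(x)\|<2,
\]
for some nonresonant $\rho$ and some analytic $B$ that is $2\pi$-periodic up to sign. At such energies all solutions are bounded, so $Z(f)\subset S_f(\omega)$. For $f=0$ and $E=2\cos\rho$ with $-\pi<\rho<0$, we can take $v=|2\sin\rho|^{-1/2}$ and $u=e^{i\rho}v$. Hence $|Z(0)|=2$.

\begin{prop}\label{stage}
For $0<\gamma<1$ there is $c_\gamma>0$ with the following property. Let $f$ be a trigonometric polynomial with $|Z(f)|>1$, and let $\zeta>0$. For every $\omega'\ne\omega$ sufficiently close to $\omega$ there is a real trigonometric polynomial $w$ with
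\[
\|w\|_{C^\gamma}<\zeta,\qquad|Z(f+w)|>|Z(f)|-\zeta,\qquad|[-1,1]\setminus S_{f+w}(\omega')|>2c_\gamma .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{counter}]
Start from $f_0=0$. Apply the proposition repeatedly, with $\zeta=\zeta_j$ and $\omega'=\omega_{n_j}$ for increasing indices $n_j$, to get $f_j=f_{j-1}+w_j$. Take $\sum\zeta_j<\min(c_\gamma,1)$, as small as desired.

After step $j$, some compact subset of $[-1,1]$ of measure $2c_\gamma$ is at positive distance from $S_{f_j}(\omega_{n_j})$. Choose the later $\zeta$'s so small that it is disjoint from $S_f(\omega_{n_j})$, where $f=\lim f_j\in C^\gamma$. On the other hand $S_f(\omega)\supset\limsup Z(f_j)$, so $|S_f(\omega)\cap[-1,1]|\ge2-c_\gamma$. Thus $|S_f(\omega)\setminus S_f(\omega_{n_j})|\ge c_\gamma$ for all $j$. Finally, $|S_f(\omega_n)\setminus S_f(\omega)|\to0$ by Lemma \ref{ams}.
\end{proof}

The rest of the section proves Proposition \ref{stage}.

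\subsection{The perturbation}

Fix integers
\[
i_0\ge\max\{12,\,6/(1-\gamma)\},\qquad N=10i_0,\qquad r=N-30,
\]
and define $M$ by $\delta=|\omega-\omega'|=M^{-2N}$. All asymptotics are as $M\to\infty$. We write $A\lesssim B$ for $A\le M^{o(1)}B$, and $A\approx B$ if also $B\lesssim A$. Lower bounds denoted by $c$ depend only on $\gamma$. Since $\omega$ is of Roth type, for every $p>0$ it has a continued fraction denominator $q\approx M^p$, and then $\|q\omega\|\approx M^{-p}$.

We choose integers $k_{i_0},\dots,k_r$. Let $\nu_i$ and $\nu_i'$ be the representatives in $(-\pi,\pi]$ of $2\pi k_i\omega$ and $2\pi k_i\omega'$. For $i<r$, let $k_i\approx M^{i+1}$ be a continued fraction denominator of $\omega$. Then $|\nu_i|\approx M^{-i-1}$ and $\nu_i'=(1+o(1))\nu_i$.

The last integer has to separate $\omega'$ from $\omega$. Put $T=M^{N+29}$. By Dirichlet's theorem there is $1\le b\le T$ with $\|b\omega'\|\le1/T$. Then $\|b\omega\|\le1/T+b\delta$, so the Roth condition forces $b\gtrsim M^N$. Hence $k'=b\lceil T/b\rceil\in[T,2T]$ satisfies $\|k'\omega'\|\le2/b\lesssim M^{-N}$. Let $k_r$ be the sum of $k'$ and a continued fraction denominator of $\omega$ of size $\approx M^{N-1}$. Then
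\begin{equation}\label{last}
k_r\approx M^{N+29},\qquad|\nu_r'|\approx M^{-N+1},\qquad|\nu_r|\approx k_r\delta\approx M^{-r-1}.
\end{equation}
Changing the signs of the $k_i$, we may assume that all $\nu_i>0$.

Let $q\approx M^{i_0}$ be a continued fraction denominator of $\omega$. Put $n=\lfloor q/(800N)\rfloor$ and $c_1=c_0/(40(r+1))$, and define
\[
a_{i_0-1}=M^{-i_0+1},\quad a_{i_0}=\frac{c_1}{10q},\quad a_{i+1}=\frac{c_1\nu_i}{10},\quad s_i=10a_i,\quad G_i=M^{-(i+N-2)/2}.
\]
Thus $a_i\approx M^{-i}$, and $G_i\lesssim M^{-13}a_i$ for $i\le r+1$. The perturbation is
\[
w=w_0+\sum_{i=i_0}^ra_i\cos(k_ix),\qquad w_0=G_{i_0}\sum_{|m|\le2n}e^{imx}.
\]
The $C^\gamma$ norms of its terms are $\lesssim M^{2i_0}G_{i_0}$ for $w_0$, $\lesssim M^{-i+\gamma(i+1)}$ for $i<r$, and $\lesssim M^{-N+30+\gamma(N+29)}$ for $i=r$. All these are negative powers of $M$, so $\|w\|_{C^\gamma}\to0$.

\subsection{Normal forms}

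By Montel's theorem, $Z(f)$ is an increasing union of compact sets on each of which the following are uniform: the width of a strip of analyticity of $B$, a bound for $B$ on it, the constant in (\ref{nonres}), and a positive lower bound for $2-\sup_\R\|B\|$. Fix one such set $Z_0$ with $|Z_0|>\max(1,|Z(f)|-\zeta/2)$.

Cut $[-1,1]$ into intervals of length $a_{i_0-1}$, and keep those that meet $Z_0$. These are the \emph{windows of level $i_0-1$}. In each of them fix a point $E_0\in Z_0$, with its $B$ and $\rho$. Let $\eta$ be the mean value of $|u|^2$. From $\|B\|<2$ and $|\det B|=1$ we get $1/4\le|u|\le2$, so $1/16\le\eta\le4$. Windows of level $i+1$ are obtained by cutting those of level $i$ into intervals of length $a_{i+1}$. The leftover pieces have total measure $o(1)$.

On a window of level $i\ge i_0$, let $z$ be the energy minus the center of the window. The other slow variables are $\xi_l,\xi_l^*$ for $i\le l\le r$, to be evaluated at $a_le^{\pm ik_lx}$. Put
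\[
t_i=z-\frac12\sum_{l=i}^r(\xi_l+\xi_l^*).
\]
We work with either of the frequencies $\omega$ and $\omega'$, using $\nu_l'$ in place of $\nu_l$ for $\omega'$. An error is called \emph{negligible} if it is
\begin{itemize}
\item $O(M^{-100N})$ for $|\operatorname{Im}x|\le M^{-2N}$ and $|z|\le s_i$, in the case of $\omega$;
\item $O(\delta)$ for real $x$ and $z$, in the case of $\omega'$.
\end{itemize}
All conjugacies below are $B$ times a bounded number of factors, each of the form $\Id+o(1)$ or $R_\Phi$ with $\Phi$ real. They are bounded on the domains just described, so negligible errors remain negligible. They are periodic up to sign, and we ignore overall signs of cocycles.

A window $\Omega$ of level $i$ is \emph{regular} if $A^E_{f+w}$ is conjugate on it, up to a negligible error, to $\langle\Lambda,g\rangle$, where $\Lambda$ and $g$ depend only on the slow variables and
\begin{equation}\label{nf}
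\|\Lambda-\lambda_\Omega-\eta t_i\|_{s_i}\lesssim M^{-10}a_i,\qquad\|g-g_\Omega\|_{s_i}\lesssim G_i/M,\qquad|g_\Omega|\lesssim G_i
\end{equation}
for some constants $\lambda_\Omega\in\R/\pi\Z$ and $g_\Omega\in\mathbb C$. It is \emph{resonant} if, in addition,
\[
|\lambda_\Omega|\le\tfrac23\eta a_i,\qquad|g_\Omega|\approx G_i .
\]

\begin{lemma}\label{base}
For both frequencies, all windows of level $i_0$ are regular, and a proportion at least $c$ of them are resonant.
\end{lemma}

\begin{proof}
Start on a window of level $i_0-1$, with $z=E-E_0$ and $t=t_{i_0}$. Direct computation shows that $B$ conjugates $A^E_{f+w}$ to
\[
R_\rho(\Id+tF)(\Id-w_0F),\qquad F=i\begin{pmatrix}|u|^2&\bar u^2\\-u^2&-|u|^2\end{pmatrix},\quad F^2=0 .
\]
For $\omega'$ there is an additional error $O(\delta)$.

Apply Lemma \ref{average} to $R_\rho(\Id+tF)$, with fixed $h$ and $h'$, $s=2s_{i_0-1}$, $K=D=\ln^2M$, $m_*=\infty$, $\Lambda_0=0$, $d\approx1$ and $\varepsilon\approx a_{i_0-1}$. Up to a negligible error, the whole cocycle becomes $R_{\Lambda^\sharp}(\Id-w_0\tilde F)$, where $\tilde F=U^{-1}FU$ and
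\[
\|\Lambda^\sharp-\rho-\eta t\|\lesssim a_{i_0-1}^2\lesssim M^{-10}a_{i_0},\qquad\|\tilde F-F\|\lesssim a_{i_0-1}.
\]

Pass to a window of level $i_0$ with center $E_0+z_0$, recenter $z$, and put $\lambda=\rho+\eta z_0$. Apply Lemma \ref{average} again, with $\Lambda_0=\Lambda^\sharp-\lambda$ and
\[
h=2h'=\frac{\ln M}n,\qquad s=2s_{i_0},\qquad K=\frac q4,\qquad D=\ln^2M,\qquad d=\frac1{2q}.
\]
Let $m_*$ minimize $\dist(m\nu-2\lambda,2\pi\Z)$ over $|m|\le K$, where $\nu$ is $2\pi$ times the frequency in use. The divisor conditions follow from (\ref{cff}), and $\|\Lambda_0\|\le c_0d$ by the choice of $c_1$. The remainder is negligible because $hK/2\ge100N\ln M$. We have
\[
\varepsilon\le C\|w_0\|_h\lesssim M^{i_0+2}G_{i_0}\lesssim M^{-10}a_{i_0},\qquad\varepsilon^2/d\lesssim G_{i_0}/M .
\]
Now conjugate by $R_{m_*x/2}$. By (\ref{rot}) we obtain (\ref{nf}), with
\[
\lambda_\Omega=\lambda-\frac{m_*\nu}2,\qquad g_\Omega=-G_{i_0}\sum_{|m-m_*|\le2n}[F_{12}]_m .
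\]
If $|m_*|\le n$, the last sum equals $i\bar u(0)^2+o(1)$, so $|g_\Omega|\approx G_{i_0}$.

As the small window moves through the large one, $2\lambda$ runs through an arc of length $(2+o(1))\eta a_{i_0-1}$, in steps of $2\eta a_{i_0}$. By Lemma \ref{visit}, used with a denominator of size $\approx M^{i_0-1/2}$, this arc contains at least $cna_{i_0-1}$ of the points $m\nu$ with $|m|\le n$. By (\ref{cff}), each of them gives a different resonant window. The total number of small windows in the large one is at most $a_{i_0-1}/a_{i_0}\le c^{-1}na_{i_0-1}$.
\end{proof}

\begin{lemma}\label{cascade}
Let $\Omega$ be a regular window of level $i$, where $i\le r$ in the case of $\omega$, and $i<r$ in the case of $\omega'$. Then all but a proportion $o(1)$ of its subwindows of level $i+1$ are regular. If $\Omega$ is resonant, a proportion at least $c$ of them are resonant.
\end{lemma}

\begin{proof}
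We write $\nu_i$ also for $\nu_i'$. Put
\[
X=\frac{\eta a_i}{\sin(\nu_i/2)}\approx M .
\]
The number of subwindows lies between two constant multiples of $X$. Take a subwindow $\Omega'$ centered at $z=z_0$. Recenter $z$ and substitute $\xi_i=a_ie^{iy}$, $\xi_i^*=a_ie^{-iy}$. Now $y=k_ix$ plays the role of the angle, with frequency $\nu_i$.

Use the weight $h=1/X$ for $y$. With radius $s_i/2$ for the remaining slow variables, the substitution does not increase norms. Reducing the radius further to $s=2s_{i+1}$ gains a factor $\approx1/M$ on every series whose terms all have positive degree in those variables.

Let $\varphi$ be the error in the first estimate of (\ref{nf}), and let $\varphi_0$ be its constant term after the substitution. With $\lambda=\lambda_\Omega+\eta z_0+\varphi_0$ and $\Lambda_1=\varphi-\varphi_0$,
\[
\Lambda=\lambda-\eta a_i\cos y+\eta t_{i+1}+\Lambda_1,\qquad\|\Lambda_1\|\lesssim M^{-10}a_i,\qquad\|[\Lambda_1]_0\|\lesssim M^{-10}a_{i+1}.
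\]
Conjugate by $R_\Phi$ with $\Phi=-\frac X2\sin(y-\nu_i/2)$. By (\ref{rot}), this removes the cosine and multiplies $g$ by
\[
e^{-2i\Phi}=\sum_mJ_m(X)\,e^{im(y-\nu_i/2)},
\]
where $J_m$ are the Bessel functions. This function is bounded for $|\operatorname{Im}y|\le2h$, so its norm is $O(X)$.

Apply Lemma \ref{average} with $\Lambda_0=\eta t_{i+1}$, $d=\nu_i/4$, $h'=h/2$, $K=\lceil M^2\rceil$ and $D=\ln^2M$. Let $m_*$ minimize $\dist(m\nu_i-2\lambda,2\pi\Z)$ over $|m|\le K$. The hypotheses hold with $\varepsilon\lesssim M^{-10}a_i\approx M^{-9}d$, and the remainder is negligible. The errors in $\Lambda^\sharp$ and $g^\sharp$ are $\lesssim M^{-18}a_{i+1}$ and $\lesssim M^{-8}G_i$ respectively.

Since $|J_m|\le1$, the series $[(g-g_\Omega)e^{-2i\Phi}]_{m_*}$ has constant term $\lesssim G_i/M$. The rest of it has norm $\lesssim G_i/M^2\le G_{i+1}/M$. After conjugating by $R_{m_*y/2}$, we obtain the first two estimates of (\ref{nf}) for $\Omega'$, with
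\begin{equation}\label{sideband}
\lambda_{\Omega'}=\lambda-\frac{m_*\nu_i}2,\qquad|g_{\Omega'}|=|g_\Omega J_{m_*}(X)|+O(M^{-1+o(1)}G_i).
\end{equation}
So $\Omega'$ is regular if $|J_{m_*}(X)|\le X^{-1/2}\ln M$.

Since $\sum J_m(X)^2=1$, at most $X/\ln^2M$ values of $m$ violate this bound, and all of them satisfy $|m|<K$. From one subwindow to the next, $\lambda$ increases by $(1+o(1))\eta a_{i+1}$, which is comparable to $\nu_i$. So each such $m$ equals $m_*$ for only boundedly many subwindows. This proves the first claim.

Let $\Omega$ be resonant. Then the range of $\lambda$ covers the points $m\nu_i/2$ for at least $X/3$ consecutive integers $m$ with $|m|\le\frac23X$. For each of them, some subwindow has $m_*=m$ and $|\lambda_{\Omega'}|\le\frac23\eta a_{i+1}$. Uniformly in this range of $m$, stationary phase gives Debye's formula \cite{Wa}:
\[
J_m(X)=\frac{\sqrt{2/\pi}}{(X^2-m^2)^{1/4}}\Big(\cos\big(\sqrt{X^2-m^2}-m\arccos\tfrac mX-\tfrac\pi4\big)+O(X^{-1})\Big).
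\]
For consecutive $m$, the arguments of the cosine differ by $\arccos(m/X)+o(1)$, which stays away from $0$ and $\pi$. So of any two consecutive values of $m$, one has $|J_m(X)|\ge cX^{-1/2}$. By (\ref{sideband}), its subwindow has $|g_{\Omega'}|\gtrsim G_iM^{-1/2}=G_{i+1}$. All but $o(X)$ of these subwindows are regular, hence resonant.
\end{proof}

\subsection{The spectrum survives at $\omega$}

By Lemmas \ref{base} and \ref{cascade}, the regular windows of level $r+1$ have total measure at least $|Z_0|-o(1)$. On such a window $z$ is the only slow variable. With $a=a_{r+1}$, (\ref{nf}) gives $\partial_z\Lambda=\eta+o(1)$ and $|g|\lesssim M^{-13}a$.

Remove the real $z$ with $|\sin\Lambda(z)|\le M^{-5}a$; they form a proportion $o(1)$ of the window. On the disc of radius $M^{-6}a$ around any other point, the matrix $\langle\Lambda,g\rangle$ is diagonalized by a holomorphic map $\Id+o(1)$, which is $SU(1,1)$-valued for real $z$. The result is $R_{\tilde\Lambda}$ with $\cos\tilde\Lambda=\cos\Lambda\cosh\sqrt{gg^*}$. So $\tilde\Lambda-\Lambda=O(M^{-20}a)$, and $\partial_z\tilde\Lambda=\eta+o(1)$ on the disc of half the radius.

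The remaining error is negligible, so Lemma \ref{kam} applies with $h=M^{-3N}$. For all but a proportion $o(1)$ of the energies, it conjugates the cocycle to a nonresonant constant rotation. On $\R$ the total conjugacy has norm at most $(1+o(1))\sup\|B\|<2$. Hence
\[
|Z(f+w)|\ge|Z_0|-o(1)>|Z(f)|-\zeta .
\]

\subsection{The spectrum is lost at $\omega'$}

By Lemmas \ref{base} and \ref{cascade}, the resonant windows of level $r$ for $\omega'$ have total measure at least $c$. To finish the proof of Proposition \ref{stage}, we show that $S_{f+w}(\omega')$ occupies a proportion $O(1/M)$ of the middle half of each such window $\Omega$.

Write $a=a_r$, $\nu'=\nu'_r$ and $y=k_rx$. Replacing $y$ by $-y$ if necessary, assume $\nu'>0$. By (\ref{last}) and the definitions,
\begin{equation}\label{sizes}
a\approx M^{-N+30},\qquad|g_\Omega|\approx M^{-N+16},\qquad\nu'\approx M^{-N+1},\qquad\frac{|g_\Omega|^2}{a\nu'}\approx M .
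\end{equation}
For $|z|\le a/4$, the cocycle is conjugate to $\Id+V(y,z)+O(a^2)$, where
\[
V=\begin{pmatrix}i\Lambda&g\\\bar g&-i\Lambda\end{pmatrix},\qquad\Lambda=\lambda_\Omega+\eta(z-a\cos y)+o(a),\qquad g=(1+o(1))g_\Omega .
\]
By (\ref{nf}), $\|V\|+\|\partial_yV\|\le Ca$ and $\partial_zV=i\eta\sigma_3+o(1)$. Consider the self-adjoint Dirac operators
\[
\mathcal D(z)=-i\sigma_3\big(\nu'\partial_y-V(y,z)\big)\qquad\text{on }L^2(\R/2\pi\Z;\mathbb C^2).
\]
We claim that if the energy corresponding to $z$ is in $S_{f+w}(\omega')$, then $\mathcal D(z)$ has an eigenvalue in $[-\nu'/M,\nu'/M]$.

Take a nonzero bounded solution of the Schr\"odinger equation, conjugate it, and interpolate linearly between the points $y_0+j\nu'$ of the orbit. After normalization this gives $\psi:\R\to\mathbb C^2$ with
\[
\sup|\psi|=1,\qquad\nu'\partial_y\psi=V\psi+O(a^2).
\]
Since $|\lambda_\Omega|\le\frac23\eta a$ and $|z|\le a/4$, the function $\Lambda(\cdot,z)$ has a zero $y_*$. Let $y_1$ be a small constant times $|g_\Omega|/a$. For $|y-y_*|\le y_1$, the matrix $V$ is within $|g_\Omega|/8$ of a constant Hermitian matrix with eigenvalues $\pm|g_\Omega|$.

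Put $\Gamma=|g_\Omega|/\nu'$. In the eigenbasis of that matrix, integrate the expanding component from the right end and the contracting component from the left end. For $|y-y_*|\le y_1$ this gives
\[
|\psi(y)|\le2e^{-\Gamma(y_1-|y-y_*|)}+\int_{|y'-y_*|\le y_1}e^{-\Gamma|y-y'|}\Big(\frac\Gamma8|\psi(y')|+\frac{Ca^2}{\nu'}\Big)dy' .
\]
Divide by the weight $e^{-\Gamma(y_1-|y-y_*|)/2}+a^2/|g_\Omega|$ and take the supremum. The term with $|\psi(y')|$ contributes at most half of that supremum, so the supremum is bounded. By (\ref{sizes}), $\Gamma y_1\approx M$, and so
\[
|\psi(y_*)|\le Ce^{-\Gamma y_1/2}+Ca^2/|g_\Omega|\lesssim M^{14}a .
\]
The same bound holds at all points of $y_*+2\pi\Z$.

Choose a period between two consecutive such points on which $|\psi|$ reaches $1/2$. Since $|\partial_y\psi|\le Ca/\nu'$, the $L^2$ norm of $\psi$ on this period is $\gtrsim M^{-29/2}$. Subtract a linear function of size $\lesssim M^{14}a$ to make $\psi$ periodic. The resulting function $\tilde\psi$ satisfies
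\[
\frac{\|\mathcal D(z)\tilde\psi\|}{\|\tilde\psi\|}\lesssim M^{29}a^2\approx M^{89-2N}.
\]
As $N\ge120$, this is much smaller than $\nu'/M$, which proves the claim.

The operators $\mathcal D(z)$ form an analytic family with compact resolvent, and $\partial_z\mathcal D=-\eta+o(1)$ in norm. So the eigenvalues lie on analytic branches that decrease with speed at least $\eta/2$. Each branch is in $[-\nu'/M,\nu'/M]$ for a set of $z$ of measure $O(\nu'/M)$. Also, $\mathcal D(z)$ differs by $O(a)$ from $-i\nu'\sigma_3\partial_y$, whose spectrum is $\nu'\Z$ with multiplicity two. So only $O(a/\nu')$ branches meet that interval. The spectrum therefore has measure $O(a/M)$ in the middle half of $\Omega$. This completes the proof of Proposition \ref{stage}. \qed

\begin{thebibliography}{99}
\bibitem{AK} A. Avila, R. Krikorian, Reducibility or nonuniform hyperbolicity for quasiperiodic Schr\"odinger cocycles, Ann. of Math. 164 (2006), 911--940.
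\bibitem{AMS} J. Avron, P. van Mouche, B. Simon, On the measure of the spectrum for the almost Mathieu operator, Comm. Math. Phys. 132 (1990), 103--118.
\bibitem{AS} J. Avron, B. Simon, Almost periodic Schr\"odinger operators II. The integrated density of states, Duke Math. J. 50 (1983), 369--391.
\bibitem{CT} J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973), 251--270.
\bibitem{DS} E. Dinaburg, Ya. Sinai, The one-dimensional Schr\"odinger equation with a quasiperiodic potential, Funct. Anal. Appl. 9 (1975), 279--289.
\bibitem{El} L. H. Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, Comm. Math. Phys. 146 (1992), 447--482.
\bibitem{Han} R. Han, Continuity of measure of the spectrum for Schr\"odinger operators with potentials driven by shifts and skew-shifts on tori, preprint.
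\bibitem{HJ} B. Hatino\u{g}lu, S. Jitomirskaya, Capacity and measure approximations for Schr\"odinger operators, arXiv:2606.31051.
\bibitem{HY} X. Hou, J. You, Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems, Invent. Math. 190 (2012), 209--260.
\bibitem{JK} S. Jitomirskaya, I. Krasovsky, Continuity of the measure of the spectrum for discrete quasiperiodic operators, Math. Res. Lett. 9 (2002), 413--421.
\bibitem{JLS} S. Jitomirskaya, X. Li, L. Shao, Continuity of the intersection spectrum, arXiv:2612.27175.
\bibitem{JMarx} S. Jitomirskaya, C. A. Marx, Analytic quasi-periodic Schr\"odinger operators and rational frequency approximants, Geom. Funct. Anal. 22 (2012), 1407--1443.
\bibitem{JM} S. Jitomirskaya, R. Mavi, Continuity of the measure of the spectrum for quasiperiodic Schr\"odinger operators with rough potentials, Comm. Math. Phys. 325 (2014), 585--601.
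\bibitem{Jo} R. Johnson, Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients, J. Differential Equations 61 (1986), 54--78.
\bibitem{L93} Y. Last, A relation between a.c.\ spectrum of ergodic Jacobi matrices and the spectra of periodic approximants, Comm. Math. Phys. 151 (1993), 183--192.
\bibitem{L94} Y. Last, Zero measure spectrum for the almost Mathieu operator, Comm. Math. Phys. 164 (1994), 421--432.
\bibitem{Th} D. J. Thouless, Quantization of particle transport, Phys. Rev. B 27 (1983), 6083--6087.
\bibitem{Wa} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, 1944, Chapter VIII.
\bibitem{Zhao} X. Zhao, Continuity of the spectrum of quasi-periodic Schr\"odinger operators with finitely differentiable potentials, Ergodic Theory Dynam. Systems, published online 2018.
\end{thebibliography}

\end{document}
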